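\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{fact}[lem]{Fact}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\A}{\mathcal A}
\newcommand{\HD}{\dim_{\mathrm H}}
\newcommand{\hyp}{\dim_{\mathrm{hyp}}}
\newcommand{\eps}{\varepsilon}

\title{Dimension of Julia sets in the logistic family:\\ a proof by test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Julia set of $z^2-2$ is a segment. Dobbs, Graczyk and Mihalache proved that, for most real $c=-2+\eps$ with $\eps>0$ small, the Hausdorff dimension of the Julia set of $z^2+c$ exceeds $1$ by at least $C^{-1}\sqrt\eps$ and at most $C\sqrt\eps\,|\log\eps|$. We give a short proof which also removes the logarithm. Each bound comes from a pointwise inequality for the transfer operator, applied to explicit functions with poles along the critical orbit.
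\end{abstract}

\section{Introduction}

\paragraph{Yoccoz' problem.}
J.-C.\ Yoccoz asked whether, and how fast, the dimension of a typical H\'enon attractor tends to $1$ as the map degenerates to the Chebyshev polynomial $x^2-2$. N.\ Dobbs, J.\ Graczyk and N.\ Mihalache~\cite{DGM} treated the conformal version of this question. There the attractor is replaced by the Julia set $\J_c$ of $f_c(z)=z^2+c$, and $c$ decreases to $-2$ through real \emph{Collet--Eckmann} parameters, those for which $|(f_c^n)'(c)|$ grows exponentially.

\paragraph{Main result.}
We prove the following form of the main theorem of~\cite{DGM}.

\begin{theo}\label{theo:main}
There are a constant $C>1$ and a set $\A\subset(-2,-1.99]$ of Collet--Eckmann parameters, having $-2$ as a one-sided Lebesgue density point, such that
\[
1+C^{-1}\sqrt{c+2}\;\le\;\HD(\J_c)\;\le\;1+C\sqrt{c+2}\qquad\text{for all }c\in\A .
\]
\end{theo}

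In \cite[Theorem~1]{DGM} the upper bound is $1+C|\log(c+2)|\sqrt{c+2}$, so that theorem follows. To our knowledge, the bound without the logarithm is new.

\paragraph{Dimension near the tip of the Mandelbrot set.}
A.\ Zdunik's theorem~\cite{Z} gives $\HD(\J_c)>1$ for $-2<c<0$, without a rate. An upper bound tending to $1$ requires a selection of parameters, because real $c$ with $\HD(\J_c)>4/3$ accumulate at $-2$, see~\cite{LZ}.

The upper bound of~\cite{DGM} combines Yoccoz' strongly regular parameters~\cite{Y}, estimates of conformal and invariant measures near the critical value, the ergodic theorem and Jones' $\beta$-numbers. The lower bound there comes from an induced Cantor repeller with exponential tails. Developing the inducing method further, the same authors~\cite{DGM2} have recently shown that
\[
\liminf_{c\to-2^+}\frac{\HD(\J_c)-1}{\sqrt{c+2}}=\sqrt{\frac23}\,\frac1{\pi\log2},
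\]
the value proposed by L.\ Jaksztas~\cite{J}. They also prove the matching upper bound when the critical orbit stays a fixed distance away from $0$.

The proof below uses no inducing, distortion estimates, estimates of measures or $\beta$-numbers. It does rely on the algebraic form of $z^2+c$, and it does not identify the optimal constant.

\subsection{Real parameters and pressure}

We quote two general facts. Everything else is proved here.

\paragraph{Typical parameters.}
For $K\ge1$ and $\lambda>1$, put
\[
\A(K,\lambda):=\{c\in(-2,0):\ |(f_c^n)'(c)|\ge\lambda^n/K\ \text{ for all }n\ge0\}.
\]
The first fact is the theorem of Benedicks and Carleson \cite[Theorem~1 and p.~87]{BC}, see also \cite[Section~V.6]{MS}. It is used in the same form in~\cite{DGM}.

\begin{fact}\label{fact:BC}
For some $K\ge1$ and $\lambda>1$, the point $-2$ is a one-sided Lebesgue density point of $\A(K,\lambda)$.
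\end{fact}

\paragraph{Bowen's formula.}
For $t\ge0$, the transfer operator and the pressure at a point $w$ are
\[
L_tg(w):=\sum_{f_c(z)=w}\frac{g(z)}{|f_c'(z)|^t},\qquad
P(t,w):=\limsup_{n\to\infty}\frac1n\log L_t^n1(w).
\]
Thus $L_t^n1(w)$ is the sum of $|(f_c^n)'(z)|^{-t}$ over $z\in f_c^{-n}(w)$. The hyperbolic dimension $\hyp(\J_c)$ is the supremum of the Hausdorff dimensions of compact, forward invariant, expanding subsets of $\J_c$. Clearly $\hyp(\J_c)\le\HD(\J_c)$.

\begin{fact}\label{fact:bowen}
{\rm(i)} For every $c$, and all $w\in\C$ outside a set of Hausdorff dimension zero,
\[
\hyp(\J_c)=\inf\{t\ge0:\ P(t,w)\le0\}.
\]
{\rm(ii)} If $c\in(-2,0)$ is a Collet--Eckmann parameter, then $\hyp(\J_c)=\HD(\J_c)$.
\end{fact}

Part (i) is due to F.\ Przytycki~\cite{P}, see also~\cite{PRS}. Part (ii) is contained in \cite[Theorem~7]{GS}, on which \cite{DGM} also relies. Both concern one map at a time and carry no information on the dependence on $c$.

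\subsection{Methods and statement of the results}

\paragraph{Test functions.}
Since $L_t$ is a positive operator, an inequality $L_tg\le e^{\eta}g$ with $\inf g>0$ implies $P(t,w)\le\eta$. Reverse inequalities give lower bounds in a similar way. This is the familiar Collatz--Wielandt principle, and our task is to find suitable functions.

\paragraph{Upper estimate of $\HD(\J_c)$.}
The upper bound needs no selection of parameters beyond Fact~\ref{fact:BC}.

\begin{theo}\label{theo:top}
Given $K\ge1$ and $\lambda>1$, there exist $C,\eps_0>0$ such that
\[
\HD(\J_c)\le1+C\sqrt{c+2}\qquad\text{for all }c\in\A(K,\lambda)\text{ with }c+2\le\eps_0 .
\]
\end{theo}

After conjugation by the Chebyshev weight, the transfer operator becomes the average over the two preimages, multiplied by a factor with a weak pole at $c$. Iteration moves this pole along the critical orbit, so we include the whole orbit of poles in the test function.

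These ingredients have a history. The Chebyshev weight is a standard tool near $c=-2$, see~\cite{Y} and, for Poincar\'e series,~\cite{AL}. Moving a pole by partial fractions comes from the work of Levin, Sodin and Yuditskii on the holomorphic Ruelle operator~\cite{LSY,L}. Series of poles along the critical orbit majorize invariant densities in \cite[Proposition~10.1]{GS} and in~\cite{DGM}. The point here is that such a series can be made into a supersolution with relative error $O(\sqrt{c+2})$.

\paragraph{Lower estimate of $\HD(\J_c)$.}
As in~\cite{DGM}, the lower bound holds for every parameter to the right of the tip and close to it.

\begin{theo}\label{theo:bot}
For every $c\in(-2,-1.99]$,
\[
\HD(\J_c)\ge\hyp(\J_c)\ge1+\frac{\sqrt{c+2}}{5000}.
\]
\end{theo}

The geometric mean of $|(f_c^n)'|$ over $f_c^{-n}(w)$ is an explicit product. This is the classical computation behind the formula for the Lyapunov exponent of harmonic measure, cf.~\cite{M}. The inequality of arithmetic and geometric means then gives $P(1,w)\ge0$, and we quantify how much it loses near a fixed point.

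The closest argument that we know is in the recent work of Y.\ Gao and L.\ Xu~\cite{GX} on a dimension dichotomy for connected Julia sets. They also use a sequence of functions with $L_1u_n\ge u_{n+1}$, together with a strict gain, in their case near a critical value. The rate $\sqrt{c+2}$ comes here from Lemmas~\ref{lem:gain} and~\ref{lem:drift}.

\medskip
Theorem~\ref{theo:main} follows from Theorems~\ref{theo:top} and~\ref{theo:bot}: take $K,\lambda$ from Fact~\ref{fact:BC} and $\A=\A(K,\lambda)\cap(-2,-2+\eps_0]$, with $\eps_0\le1/100$.

\paragraph{Notation and uniform constants.}
From now on $f=f_c$ and $\eps=c+2\in(0,1/100]$. Let $p$ be the positive fixed point of $f$, so that $p-c=p^2$, and put
\[
\delta:=p+c=p(2-p),\qquad c_n:=f^n(c)\quad(n\ge0).
\]
Since $\eps=(1+p)(2-p)$ and $f$ maps $[c,-c]$ into itself,
\begin{equation}\label{equ:basic}
1.99<p<2,\qquad \eps/2\le\delta\le\eps,\qquad \delta\le p\pm c_n\le4 .
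\end{equation}
We work on the set
\[
D:=\{w\in\C\setminus\R:\ |w|\le p\}.
\]
Unless stated otherwise, \emph{$w$ is a point of $D$ and $\pm z$ are its two preimages}. Thus, for any $a$,
\begin{equation}\label{equ:alg}
w-c=z^2,\qquad w+p=z^2+\delta,\qquad w-f(a)=(z-a)(z+a).
\end{equation}
As $|z|^2\le p-c=p^2$, both preimages lie in $D$. So $L_t$ acts on functions on $D$, and all inequalities between functions are meant on $D$. We fix $w_0\in D$ outside the exceptional set of Fact~\ref{fact:bowen} and write $P(t)=P(t,w_0)$.

We often use $|x+y|^\sigma\le|x|^\sigma+|y|^\sigma$ for $0<\sigma\le1$. The symbol $\lesssim$ hides a constant depending only on $K$ and $\lambda$.

\subsection{Structure of the paper}

Section~\ref{sec:CE} bounds two sums along the critical orbit. Section~\ref{sec:poles} describes the action of the transfer operator on a single pole. These estimates are combined in Section~\ref{sec:top} to prove Theorem~\ref{theo:top}. Section~\ref{sec:bot} proves Theorem~\ref{theo:bot} and can be read independently.

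\section{Collet--Eckmann parameters}\label{sec:CE}

Let $c\in\A(K,\lambda)$. In particular, $c_n\neq0$ for all $n$. Fix $s\in(\frac12,\frac23]$, depending only on $\lambda$, so close to $\frac12$ that
\[
\Lambda:=2^{2s-1}>1\quad\text{satisfies}\quad\rho:=\Lambda\lambda^{-s}<1 .
\]
For $n\ge0$, define
\[
\gamma_n:=\Lambda^n|(f^n)'(c)|^{-s}\le K\rho^n,\qquad
x_n:=p^2-c_n^2\in(0,4),\qquad
\alpha_n:=\gamma_nx_n^s .
\]
We have $x_0=p^2\delta$ and $x_{n+1}=(p+c_{n+1})(p-c_{n+1})=(c_n^2+\delta)x_n$. Hence
\begin{equation}\label{equ:rec}
\alpha_0=p^{2s}\delta^s,\qquad
\alpha_{n+1}=\Lambda\,\frac{(c_n^2+\delta)^s}{|2c_n|^s}\,\alpha_n .
\end{equation}
The number $\alpha_n$ will be the coefficient of the pole at $c_n$.

\begin{lem}\label{lem:sums}
Let $S:=\sum_{n\ge0}\alpha_n$ and $S':=\sum_{n\ge0}\alpha_n|c_n|^{-s}$. Then $S\lesssim\sqrt\delta$, and $S'\to0$ as $\delta\to0$, uniformly in $c\in\A(K,\lambda)$.
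\end{lem}

\begin{proof}
All series below converge because $\gamma_n\le K\rho^n$. Put $u_n:=|c_n|/2\in(0,1)$, so that
\[
\gamma_{n+1}=\frac{\gamma_n}{2u_n^s},\qquad x_{n+1}=(4u_n^2+\delta)x_n .
\]
By \eqref{equ:rec}, $\alpha_{n+1}\ge\Lambda u_n^s\alpha_n\ge\Lambda u_n\alpha_n$. Summing gives $S\ge\Lambda\sum u_n\alpha_n$, that is,
\begin{equation}\label{equ:S1}
(1-\Lambda^{-1})\,S\le\sum_{n\ge0}(1-u_n)\alpha_n .
\end{equation}
Next let $\beta_n:=\gamma_n\sqrt{x_n}$. Since $\sqrt{x_{n+1}}\le2u_n\sqrt{x_n}+2\sqrt\delta$,
\[
\beta_{n+1}\le u_n^{1-s}\beta_n+2\sqrt\delta\,\gamma_{n+1},\qquad \beta_0\le2\sqrt\delta\,\gamma_0 .
\]
Summing again, and using $u^{1-s}\le u^{1/3}\le1-\frac13(1-u)$ on $[0,1]$, we get
\begin{equation}\label{equ:S2}
\frac13\sum_{n\ge0}(1-u_n)\beta_n\le2\sqrt\delta\sum_{n\ge0}\gamma_n\lesssim\sqrt\delta .
\end{equation}
As $\alpha_n=x_n^{s-1/2}\beta_n\le2\beta_n$, the bounds \eqref{equ:S1} and \eqref{equ:S2} give $S\lesssim\sqrt\delta$.

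Finally, $c_n^2+\delta=p+c_{n+1}\le4$, so $x_n\le4^{n+1}\delta$. Therefore
\[
S'=2^{1-s}\sum_{n\ge0}\gamma_{n+1}x_n^s\le2K\sum_{n\ge0}\rho^{n+1}\min(4,4^{n+1}\delta)^s,
\]
which tends to $0$ with $\delta$ by dominated convergence.
\end{proof}

The choice $s>\frac12$ is what saves the logarithm. For $s=\frac12$ the inequality \eqref{equ:S1} is empty, and each of the roughly $|\log\delta|$ initial iterates near $p$ contributes about $\sqrt\delta$ to $S$.

\section{Pointwise estimates}\label{sec:poles}

\paragraph{The normalized operator.}
Let $h(w):=|p^2-w^2|^{-s}$ be the Chebyshev weight. By \eqref{equ:alg}, $h(\pm z)=|p-w|^{-s}$, and so
\begin{equation}\label{equ:conj}
L_{2s}(hg)=\Lambda^{-1}h\cdot Tg,
\end{equation}
where
\[
Tg(w):=m(w)\,\frac{g(z)+g(-z)}2,\qquad
m(w):=\left|\frac{w+p}{w-c}\right|^s=\left|1+\frac\delta{w-c}\right|^s .
\]
We shall use the functions
\[
k_a(w):=|w-a|^{-s}\ \ (a\in\R),\qquad v:=\delta^sk_c,\qquad U(w):=|w+p|^{-s/2}.
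\]
Observe that
\begin{equation}\label{equ:T1}
T1=m\le1+v .
\end{equation}

\paragraph{Moving a pole.}
For real $a\ne0$ and $0<\sigma\le1$,
\begin{equation}\label{equ:pole}
\frac{|z-a|^{-\sigma}+|z+a|^{-\sigma}}2\le\frac{|2a|^\sigma}{2\,|w-f(a)|^\sigma}+\frac1{\max(|z|,|a|)^\sigma}.
\end{equation}
Indeed, by symmetry we may assume $|z+a|\ge|z-a|$, and then $|z+a|\ge\max(|z|,|a|)$. Now \eqref{equ:pole} follows from the identity
\[
\frac1{z-a}=\frac{2a}{w-f(a)}+\frac1{z+a}.
\]

\begin{lem}\label{lem:pole}
For real $a\ne0$,
\[
Tk_a\le\Lambda\,\frac{(a^2+\delta)^s}{|2a|^s}\,k_{f(a)}+3|a|^{-s}v+3U .
\]
\end{lem}

\begin{proof}
We multiply \eqref{equ:pole}, with $\sigma=s$, by $m$ and bound the two resulting terms. The partial fraction expansion
\[
\frac{w+p}{(w-c)(w-f(a))}=\frac1{a^2}\left(\frac{a^2+\delta}{w-f(a)}-\frac\delta{w-c}\right)
\]
shows that the first term satisfies
\[
\tfrac12|2a|^s\,m\,k_{f(a)}\le2^{s-1}|a|^{-s}\left((a^2+\delta)^sk_{f(a)}+v\right).
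\]
Here $2^{s-1}|a|^{-s}=\Lambda|2a|^{-s}\le|a|^{-s}$.

The second term is $m\max(|z|,|a|)^{-s}$. If $|z|^2\le\delta$, then $v(w)\ge1$, so $m\le2v$ and the term is at most $2|a|^{-s}v$. If $|z|^2>\delta$, then $m\le2$ and $|w+p|\le2|z|^2$, so the term is at most $2|z|^{-s}\le2^{1+s/2}U\le3U$.
\end{proof}

\paragraph{Absorbing the error.}
The singularity of $U$ is sent to the fixed point $p$. Its exponent is below $\frac12$, so $T$ contracts it there.

\begin{lem}\label{lem:W}
The function $W(w):=U(w)+5|w-p|^{-s/2}$ satisfies
\[
TW\le W-U+11(1+v).
\]
\end{lem}

\begin{proof}
We have $W(z)+W(-z)=6\left(|z-p|^{-s/2}+|z+p|^{-s/2}\right)$. Apply \eqref{equ:pole} with $a=p$ and $\sigma=s/2\le\frac13$. Since $3\cdot4^{1/3}<4.8$,
\[
TW(w)\le m(w)\left(4.8\,|w-p|^{-s/2}+6\right).
\]
If $|w-p|\ge1$, this is at most $11m(w)$. If $|w-p|<1$, then $|w-c|>1$, so $4.8\,m(w)\le4.8(1+\delta)<5$. In both cases $TW(w)\le5|w-p|^{-s/2}+11m(w)$, and we conclude by \eqref{equ:T1}.
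\end{proof}

\section{Proof of Theorem~\ref{theo:top}}\label{sec:top}

Let $c\in\A(K,\lambda)$. The test function is
\[
G:=1+V+3S\,W,\qquad V:=\sum_{n\ge0}\alpha_nk_{c_n}.
\]
It is finite on $D$, because the poles are real and hence $V(w)\le S\,|\mathrm{Im}\,w|^{-s}$.

\begin{prop}\label{prop:super}
If $\eps$ is small enough, depending only on $K$ and $\lambda$, then $TG\le(1+33S)\,G$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:pole} to each term of $V$. By \eqref{equ:rec}, the main term in the bound for $\alpha_nTk_{c_n}$ is exactly $\alpha_{n+1}k_{c_{n+1}}$. Since $\alpha_0k_c=p^{2s}v\ge\frac32v$, we obtain
\[
TV\le V-\tfrac32v+3S'v+3S\,U .
\]
Add \eqref{equ:T1} and $3S$ times the inequality of Lemma~\ref{lem:W}. The terms in $U$ cancel, leaving
\[
TG\le G+33S+\left(3S'+33S-\tfrac12\right)v .
\]
By Lemma~\ref{lem:sums}, the coefficient of $v$ is negative for small $\eps$. As $G\ge1$, the claim follows.
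\end{proof}

On $D$ we have $hG\ge8^{-s}\ge\frac14$. So \eqref{equ:conj} and Proposition~\ref{prop:super} give
\[
L_{2s}^n1\le4L_{2s}^n(hG)\le4\Lambda^{-n}(1+33S)^n\,hG,
\]
and therefore $P(2s)\le(1-2s)\log2+33S$.

The sum $L_t^n1(w_0)$ has $2^n$ terms. For $0<t\le2s$, H\"older's inequality yields
\[
P(t)\le\Big(1-\frac t{2s}\Big)\log2+\frac t{2s}P(2s)\le(1-t)\log2+33S .
\]
The right-hand side vanishes at $t=1+33S/\log2$, and this value is below $2s$ when $\eps$ is small. By Fact~\ref{fact:bowen} and Lemma~\ref{lem:sums},
\[
\HD(\J_c)-1\le\frac{33S}{\log2}\lesssim\sqrt\delta\le\sqrt{c+2}.
\]
This proves Theorem~\ref{theo:top}.\qed

\section{Geometric means and the lower bound}\label{sec:bot}

In this section $c\in(-2,-1.99]$ is arbitrary. We use the operator
\[
L_1g(w)=\frac{g(z)+g(-z)}{2|z|}.
\]

\paragraph{Products along the critical orbit.}
For $n\ge1$, set
\[
H_n(w):=\prod_{j=0}^{n-1}|w-c_j|^{-2^{-j-1}}.
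\]
The numbers $2^{-j-1}$ add up to less than $1$, so $H_n\ge\frac14$ on $D$. By \eqref{equ:alg}, $L_11=H_1$ and
\begin{equation}\label{equ:gm}
\frac{\sqrt{H_n(z)H_n(-z)}}{|z|}=H_{n+1}(w).
\end{equation}
Hence $L_1H_n\ge H_{n+1}$, by the inequality of arithmetic and geometric means. There is a definite gain when a preimage lies within distance
\[
r:=\delta/10
\]
of the fixed point.

\begin{lem}\label{lem:gain}
If $|z-p|\le r$ and $n\ge1$, then $L_1H_n(w)\ge e^{1/50}H_{n+1}(w)$.
\end{lem}

\begin{proof}
The identity \eqref{equ:gm} also holds at $z=w=p$, where all factors are finite by \eqref{equ:basic}. It gives
\[
\frac{H_n(-p)}{H_n(p)}=p^2\left(\frac{H_{n+1}(p)}{H_n(p)}\right)^2=p^2(p-c_n)^{-2^{-n}}\ge\frac{p^2}2 .
\]
Each $c_j$ is at distance at least $\delta=10r$ from $\pm p$. Moving from $\pm p$ to $\pm z$ therefore multiplies the distance to $c_j$ by a factor in $[0.9,1.1]$. Consequently
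\[
\frac{H_n(-z)}{H_n(z)}\ge\frac{0.9}{1.1}\cdot\frac{p^2}2\ge\frac32 .
\]
For two positive numbers with ratio at least $\frac32$, the arithmetic mean is at least $\sqrt{25/24}\ge e^{1/50}$ times the geometric mean. Now use \eqref{equ:gm}.
\end{proof}

\paragraph{Spreading the gain.}
A bounded correction distributes this gain over all of $D$. Put
\[
\Phi(w):=\frac1{100}\min\left(1,\sqrt{\frac r{|w-p|}}\right),\qquad\eta:=\frac{\sqrt r}{800}.
\]

\begin{lem}\label{lem:drift}
If $|z-p|>r$ and $|z+p|>r$, then $\frac12\left(\Phi(z)+\Phi(-z)\right)\ge\Phi(w)+\eta$.
\end{lem}

\begin{proof}
Let $y:=|w-p|^{1/2}=|z-p|^{1/2}|z+p|^{1/2}\le2$. One of $|z\pm p|$ is at least $p>1$, so $y\ge\sqrt r\ge3\delta$, using $\delta\le1/100$. Hence $2p\ge4-2\delta\ge4-\frac23y$, and
\[
\left(|z-p|^{1/2}+|z+p|^{1/2}\right)^2\ge2p+2y\ge4+\frac43y\ge\Big(2+\frac y4\Big)^2 .
\]
Take square roots and divide by $2y$:
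\[
\frac{|z-p|^{-1/2}+|z+p|^{-1/2}}2\ge|w-p|^{-1/2}+\frac18 .
\]
It remains to multiply by $\sqrt r/100$.
\end{proof}

\begin{prop}\label{prop:sub}
The functions $F_n:=e^\Phi H_n$ satisfy $L_1F_n\ge e^\eta F_{n+1}$ for all $n\ge1$.
\end{prop}

\begin{proof}
Suppose that one preimage of $w$ lies within distance $r$ of $p$. Since $0\le\Phi\le\frac1{100}$ and $\eta\le\frac1{100}$, Lemma~\ref{lem:gain} gives
\[
L_1F_n(w)\ge L_1H_n(w)\ge e^{1/50}H_{n+1}(w)\ge e^\eta F_{n+1}(w).
\]
Otherwise, by \eqref{equ:gm} and Lemma~\ref{lem:drift},
\[
L_1F_n(w)\ge\frac{\sqrt{F_n(z)F_n(-z)}}{|z|}=e^{(\Phi(z)+\Phi(-z))/2}H_{n+1}(w)\ge e^\eta F_{n+1}(w).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:bot}]
We have $L_11=H_1\ge\frac12F_1$ and $F_n\ge\frac14$. Proposition~\ref{prop:sub} then gives $L_1^n1\ge\frac18e^{(n-1)\eta}$ on $D$, so $P(1)\ge\eta$.

Clearly $P(0)=\log2$. For $0<t\le1$ we have $L_t^n1\ge(L_1^n1)^t$, so $P(t)>0$. For $t\ge1$, the bound $|f'|\le4$ on $D$ gives $P(t)\ge\eta-(t-1)\log4$. By Fact~\ref{fact:bowen}(i) and $r\ge\eps/20$,
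\[
\hyp(\J_c)\ge1+\frac\eta{\log4}\ge1+\frac{\sqrt\eps}{800\sqrt{20}\,\log4}\ge1+\frac{\sqrt{c+2}}{5000}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} A.~Avila and M.~Lyubich, \emph{Examples of Feigenbaum Julia sets with small Hausdorff dimension}, in: Dynamics on the Riemann Sphere, Eur. Math. Soc., 2006; arXiv:math/0407066.

\bibitem{BC} M.~Benedicks and L.~Carleson, \emph{The dynamics of the H\'enon map}, Ann. of Math. 133 (1991), 73--169.

\bibitem{DGM} N.~Dobbs, J.~Graczyk and N.~Mihalache, \emph{Hausdorff dimension of Julia sets in the logistic family}, Comm. Math. Phys. 399 (2023); arXiv:2007.07661.

\bibitem{DGM2} N.~Dobbs, J.~Graczyk and N.~Mihalache, \emph{Precise asymptotics at the tip of the Mandelbrot set}, arXiv:2607.29326 (2026).

\bibitem{GX} Y.~Gao and L.~Xu, \emph{Dimension dichotomy of connected Julia sets}, arXiv:2612.05621 (2026).

\bibitem{GS} J.~Graczyk and S.~Smirnov, \emph{Non-uniform hyperbolicity in complex dynamics}, Invent. Math. 175 (2009), 335--415; arXiv:0810.2309.

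\bibitem{J} L.~Jaksztas, \emph{On the directional derivative of the Hausdorff dimension of quadratic polynomial Julia sets at $-2$}, arXiv:2301.04519 (2023).

\bibitem{L} G.~Levin, \emph{On an analytic approach to the Fatou conjecture}, Fund. Math. 171 (2002), 177--196.

\bibitem{LSY} G.~Levin, M.~Sodin and P.~Yuditskii, \emph{A Ruelle operator for a real Julia set}, Comm. Math. Phys. 141 (1991), 119--132.

\bibitem{LZ} G.~Levin and M.~Zinsmeister, \emph{On the Hausdorff dimension of Julia sets of some real polynomials}, Proc. Amer. Math. Soc. 141 (2013); arXiv:1201.5186.

\bibitem{M} A.~Manning, \emph{The dimension of the maximal measure for a polynomial map}, Ann. of Math. 119 (1984), 425--430.

\bibitem{MS} W.~de Melo and S.~van Strien, \emph{One-Dimensional Dynamics}, Springer, 1993.

\bibitem{P} F.~Przytycki, \emph{Conical limit set and Poincar\'e exponent for iterations of rational functions}, Trans. Amer. Math. Soc. 351 (1999), 2081--2099.

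\bibitem{PRS} F.~Przytycki, J.~Rivera-Letelier and S.~Smirnov, \emph{Equality of pressures for rational functions}, Ergodic Theory Dynam. Systems 24 (2004), 891--914.

\bibitem{Y} J.-C.~Yoccoz, \emph{A proof of Jakobson's theorem}, in: Strong Regularity, Ast\'erisque 410 (2019).

\bibitem{Z} A.~Zdunik, \emph{Parabolic orbifolds and the dimension of the maximal measure for rational maps}, Invent. Math. 99 (1990), 627--649.

\end{thebibliography}

\end{document}
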